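\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Aut{\mathrm{Aut}}
\def\Hilb{\mathrm{Hilb}}
\def\FS{\mathrm{FS}}
\def\tr{\mathrm{tr}}
\def\op{\mathrm{op}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\fa{\mathfrak{a}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\LL{\mathbb{L}}
\def\del{\partial}
\def\delb{\bar\partial}
\def\om{\omega}
\def\ep{\varepsilon}

\begin{document}

\title[$\sigma$-balanced approximation of extremal metrics]
{A short proof that extremal K\"ahler metrics are limits of
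$\sigma$-balanced metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sano and Tipler that an extremal
K\"ahler metric on a polarized manifold is a smooth limit of
$\sigma$-balanced metrics. The metric and the automorphism $\sigma$ are found
together, from a single matrix equation that we solve by Brouwer's theorem.
Apart from the Bergman expansion, the proof needs one $\delb$-estimate, on a
vector bundle that does not depend on the power of the polarization.
\end{abstract}

\maketitle

\section{Introduction}

Donaldson \cite{Don} showed that a constant scalar curvature K\"ahler metric on
a polarized manifold with discrete automorphism group can be approximated by
balanced metrics. Sano and Tipler \cite{ST} extended this to extremal metrics
and arbitrary automorphism groups, using metrics that are balanced up to an
automorphism. The purpose of this paper is to give a simpler proof of their
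theorem.

Let $X$ be a compact connected complex manifold of dimension $n$ and let $L$ be
an ample line bundle on $X$. We write $\Aut(X,L)$ for the group of
automorphisms of $X$ that lift to $L$. A K\"ahler metric is \emph{extremal} if
the $(1,0)$-gradient of its scalar curvature is holomorphic. A Hermitian metric
$h$ on $L$ with curvature $\om_h>0$ defines an $L^2$ inner product $\Hilb_k(h)$
on $V_k=H^0(X,L^{\otimes k})$. For large $k$, an orthonormal basis embeds $X$
in projective space. The Fubini--Study form, pulled back and divided by $k$, is
denoted by $\om_{\FS_k\circ\Hilb_k(h)}$. Following \cite{ST15,ST}, we say that
$\om_h$ is \emph{$k^{th}$ $\sigma$-balanced}, for $\sigma\in\Aut(X,L)$, if
\begin{equation}\label{eq:def}
 \om_{\FS_k\circ\Hilb_k(h)}=\sigma^*\om_h .
\end{equation}

\begin{theorem}\label{thm:A}
Let $\om_{ex}\in2\pi c_1(L)$ be extremal, and let $G$ be the group of its
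isometries in $\Aut(X,L)$. Let $Z$ be the identity component of the center of
$G$, and $Z^c$ its complexification. For every sufficiently large $k$ there are
$\sigma_k\in Z^c$ and a $G$-invariant $k^{th}$ $\sigma_k$-balanced metric
$\om(k)\in2\pi c_1(L)$, such that $\om(k)\to\om_{ex}$ in $C^\infty$. Moreover,
$\om(k)$ has a complete asymptotic expansion in powers of $k^{-1}$ in
$C^\infty$.
\end{theorem}

\begin{remark}
The group $Z$ lies in every maximal torus $T$ of $G$. Hence $\om(k)$ is
$T$-invariant and $\sigma_k\in T^c$, and Theorem \ref{thm:A} contains
\cite[Theorem 1.1]{ST}. In that paper $\sigma_k$ is identified with its image
in $\mathrm{SL}(V_k)$. We do not need to replace $L$ by a power.
\end{remark}

Let us review the earlier proofs (see \cite{Ha} for a survey). They follow the
scheme of \cite{Don}, as we do: solve the equation to high order in $k^{-1}$,
then correct the error in finite dimensions. The correction needs a lower bound
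for the derivative of a moment map. Phong and Sturm \cite{PS04} obtained the
sharp bound, uniformly over embeddings of bounded geometry, and Mabuchi
\cite{Ma05} adapted it to manifolds with automorphisms. Sano and Tipler
construct a K\"ahler structure and a moment map twisted by $\sigma$. They select
an optimal $\sigma_k$ in advance, determine its asymptotics, and carry the
estimate of \cite{PS04} over to the twisted setting. Seyyedali \cite{Se} and
Mabuchi \cite{Ma16} treat relatively balanced metrics, whose weights are linear
rather than exponential in a vector field, and they also use the uniform
estimate of \cite{PS04}. The two notions are related in \cite{Ti}. Ioos
\cite{Io} simplified Donaldson's argument for anticanonically balanced metrics
by means of the spectral gap of the Berezin transform; see \cite{IP} for the
constant scalar curvature case. That approach rests on off-diagonal Bergman
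asymptotics.

Our proof differs from these in three ways.
\begin{enumerate}
\item The automorphism is one of the unknowns. In terms of the usual center of
mass $\mu$ of an embedding, we solve $\mu=e^{-R}$, where $R$ is the matrix of a
holomorphic vector field. Varying $R$ supplies exactly the directions in which
the derivative of $\mu$ degenerates. There is no twisted moment map and no
preliminary study of optimal weights.
\item The derivative of $\mu$ is estimated at one embedding only. The next
derivative has a bound valid for all embeddings, and Brouwer's theorem then
gives a solution. There is no gradient flow, and no bounded geometry to
preserve along the way.
\item That one estimate is proved on the affine cone over $X$, where functions
and vector fields on $X$ combine into sections of a fixed holomorphic bundle.
The Poincar\'e inequality, the curvature estimate and the $\delb$-estimate of
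\cite{PS04} are replaced by a single $\delb$-estimate and by differentiating
the identity $|z|^2=e^{k\phi}$. We get $k^{-4}$ in place of the sharp $k^{-2}$,
which makes no difference here.
\end{enumerate}

Several ingredients are borrowed, and we include their proofs. Formula
\eqref{eq:first} is the second variation of the Chow norm \cite{Zh,PS03}. The
idea of bounding $\delb$ of the tangential part of a vector field by its normal
part is due to Phong and Sturm \cite{PS04}, and Proposition \ref{prop:key} is a
weak form of the eigenvalue estimate in \cite[Section 3]{Se}. Working with the
whole isometry group, and absorbing the obstructions to a formal solution into
central vector fields, is Mabuchi's method \cite{Ma04,Ma16}; Proposition
\ref{prop:approx} is a variant of his construction. Treating the vector field
as an unknown is familiar from the deformation theory of extremal metrics
\cite{LS}. The only substantial result that we quote is the diagonal Bergman
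expansion, Theorem \ref{thm:bergman}. Otherwise we use the variation formula
for scalar curvature, Hodge theory, Borel's lemma and Brouwer's theorem.

\subsection{Plan of the paper}
Section \ref{sec:setup} fixes the notation and recalls the facts that we need.
In Section \ref{sec:matrix}, we turn \eqref{eq:def} into a matrix equation and
differentiate it. Theorem \ref{thm:A} is proved in Section \ref{sec:proof}.

\section{Setup}\label{sec:setup}

Let $Y$ be the complement of the zero section in $L^{-1}$. Then $V_k$ is the
space of holomorphic functions on $Y$ that are homogeneous of degree $k$ under
$\C^*$. A Hermitian metric $h$ on $L$ corresponds to the \emph{potential}
$\phi=\log|\cdot|^2_{h^{-1}}$ on $Y$, which satisfies
$\phi(\lambda y)=\phi(y)+\log|\lambda|^2$. We have
$|s|^2_{h^k}=|s|^2e^{-k\phi}$ and $\om_h=\om_\phi:=i\del\delb\phi$. We identify
$\C^*$-invariant functions on $Y$, such as differences of potentials, with
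functions on $X$. Let $\cH$ be the set of potentials with $\om_\phi>0$, and fix
$\phi_0\in\cH$ with $\om_{\phi_0}=\om_{ex}$.

Let $K$ be the group of biholomorphisms of $Y$ that commute with $\C^*$ and
preserve $\phi_0$. It is compact, and $K/S^1=G$. A superscript $K$ denotes
$K$-invariant elements.

Constants $C$ and $c$ are positive and independent of $k$, and may change from
line to line. We write $\cO(k^{-\infty})$ for a quantity that is $\cO(k^{-q})$
for every $q$. For functions on $X$, this is meant in every $C^r$ norm.
Hermitian products are linear in the first variable.

\subsection{Extremal vector field}
Let $E=T^{1,0}Y/\C^*$ be the Atiyah bundle. It is a holomorphic vector bundle
of rank $n+1$ on $X$, whose sections are the $\C^*$-invariant $(1,0)$-vector
fields on $Y$. Such a field $u$ is determined by its projection to $X$ and by
the function $u\phi_0$ on $X$, and both can be prescribed freely. We give $E$
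the $K$-invariant metric
\[
 |u|^2=|u\phi_0|^2+|u|^2_{\om_{ex}},
\]
where the last term is the squared norm of the projection. As local coordinates
on $Y$, we use coordinates $x_1,\dots,x_n$ on $X$ and the logarithm $x_0$ of a
fiber coordinate. The fields $\del_0,\dots,\del_n$ then form a holomorphic
frame of $E$. Set
\[
 \fa=\{u\in H^0(X,E)^K \;:\; u\phi_0\text{ is real}\}.
\]
For $u\in\fa$, the field $\Im u$ annihilates $\phi_0$, so its flow lies in the
center of $K$. Thus $u$, $\bar u$ and $\Re u=\frac12(u+\bar u)$ act in the same
way on $K$-invariant functions. We write $\exp(u)$ for the time-one flow of
$\Re u$. It commutes with $K$ and induces an element of $Z^c$ on $X$.

Write $\om_\phi=i\,g_{j\bar l}\,dx_j\wedge d\bar x_l$, and let
$S(\phi)=-g^{j\bar l}\del_j\del_{\bar l}\log\det g$ be the scalar curvature.
Let $\LL=\mathcal D^*\mathcal D$, with $\mathcal Df=\delb\,\nabla^{1,0}f$, be
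the Lichnerowicz operator of $\om_{ex}$ on complex functions. It is elliptic,
self-adjoint and commutes with $K$. For real $f$, we have
\cite[Lemma 4.4]{Sz}
\begin{equation}\label{eq:DS}
 DS_{\phi_0}(f)=-\LL f+g^{j\bar l}\,\del_jS(\phi_0)\,\del_{\bar l}f .
\end{equation}

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item There is $u_{ex}\in\fa$ with $u_{ex}\phi_0=S(\phi_0)$, and
$DS_{\phi_0}(f)=-\LL f+u_{ex}f$ for all $f\in C^\infty(X,\R)^K$.
\item $H^0(X,E)^K=\fa\oplus i\fa$.
\item Every element of $C^\infty(X,\R)^K$ has the form $\LL f+u\phi_0$, with
$f\in C^\infty(X,\R)^K$ and $u\in\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a section $u$ of $E$, put
$\theta=u\phi_0=u^0+\sum_{j\ge1}u^j\del_j\phi_0$. If $u^1,\dots,u^n$ are
holomorphic, then
$\del_{\bar l}\theta=\del_{\bar l}u^0+\sum_{j\geq1} u^jg_{j\bar l}$. So $u$ is
holomorphic exactly when its projection is holomorphic and equal to
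$\nabla^{1,0}\theta$. Hence $u\mapsto u\phi_0$ is a $K$-equivariant isomorphism
from $H^0(X,E)$ onto $\ker\LL$.

By extremality, $S(\phi_0)$ is a real element of $(\ker\LL)^K$, and this
defines $u_{ex}$. The last term of \eqref{eq:DS} is $\bar u_{ex}f$. For real
$K$-invariant $f$, it equals $u_{ex}f$ and is real. This proves (1), and shows
that $\LL$ is a real operator on $K$-invariant functions. So $(\ker\LL)^K$ is
stable under conjugation, which gives (2). Finally, (3) is the real,
$K$-invariant part of the decomposition
$C^\infty(X,\C)=\operatorname{im}\LL\oplus\ker\LL$.
\end{proof}

\subsection{Quantization}
From now on, $k$ is large enough for $L^{\otimes k}$ to be very ample, and
$N=\dim V_k=\cO(k^n)$. We regard a basis of $V_k$ as a column vector, that is,
as a holomorphic map $z:Y\to\C^N\setminus\{0\}$. It defines the potential
\[
 \phi_z=\frac1k\log|z|^2\in\cH .
\]
For $\phi\in\cH$, put $dV_\phi=(k\om_\phi/2\pi)^n/n!$. Let $\Hilb_k(\phi)$ be
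the inner product $\int_X s\,\bar s'\,e^{-k\phi}\,dV_\phi$ on $V_k$. If $z$ is
an orthonormal basis for it, we set
\[
 \cT_k\phi=\phi_z=\phi+\frac1k\log\rho_k(\phi),\qquad
 \rho_k(\phi)=|z|^2e^{-k\phi}.
\]
Up to an additive constant, $\cT_k$ is $\FS_k\circ\Hilb_k$. Thus \eqref{eq:def}
holds as soon as
\begin{equation}\label{eq:T}
 \cT_k\phi=\exp(u)^*\phi
\end{equation}
for some $u\in\fa$ such that $\exp(u)$ induces $\sigma$.

\begin{theorem}[\cite{Tian,Cat,Zel,Lu}; see {\cite[Section 4.1]{MM}} for the
uniformity]\label{thm:bergman}
There are functions $A_j(\phi)$, given by universal polynomials in the
curvature of $\om_\phi$ and its covariant derivatives, with $A_0=1$ and
$A_1=\frac12S(\phi)$, such that for all $q$ and $r$
\[
 \Big\|\rho_k(\phi)-\sum_{j=0}^qA_j(\phi)k^{-j}\Big\|_{C^r}
 \le C_{q,r}\,k^{-q-1}.
\]
The constants are uniform when $\phi-\phi_0$ stays in a bounded subset of
$C^\infty(X)$ and $\om_\phi\ge\frac12\om_{ex}$.
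\end{theorem}

\section{A matrix equation for $\sigma$-balanced metrics}\label{sec:matrix}

The \emph{center of mass} of a basis $z$ is the Hermitian matrix
\[
 \mu(z)=\int_X\frac{zz^*}{|z|^2}\,dV_{\phi_z}.
\]
It is the Gram matrix of $z$ for $\Hilb_k(\phi_z)$. For a Hermitian matrix $A$,
we write $z_A=e^{A/2}z$.

\subsection{The relative setting}
Given a basis $z$, define matrices $U_g$ and $R_u$ by
\[
 g^*z=U_gz\quad(g\in K),\qquad uz=R_uz\quad(u\in\fa),
\]
where $u$ differentiates each component of $z$.

\begin{definition}
The basis $z$ is \emph{admissible} if every $U_g$ is unitary. In that case,
$\cM$ denotes the real vector space of Hermitian matrices that commute with
every $U_g$.
\end{definition}

For example, if $\phi\in\cH^K$, then an orthonormal basis for $\Hilb_k(\phi)$
is admissible.

\begin{lemma}\label{lem:matrix}
Let $z$ be admissible, $u\in\fa$ and $A\in\cM$.
\begin{enumerate}
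\item $R_u$ belongs to $\cM$ and commutes with $\cM$, and
$\|R_u\|_{\op}\le k\sup_X|u\phi_0|$.
\item $\exp(u)^*z_A=e^{R_u/2}z_A$.
\item $\phi_{z_A}\in\cH^K$ and $\mu(z_A)\in\cM$.
\item If $\mu(z_A)=e^{-R_u}$, then $\phi=\phi_{z_A}$ solves \eqref{eq:T}.
\end{enumerate}
\end{lemma}

\begin{proof}
On holomorphic functions, $\Re u$ acts as $u/2$ and $\Im u$ acts as $u/2i$.
Thus $R_u/2i$ is the derivative of $U_g$ along a central one-parameter subgroup
of $K$. So $R_u$ is Hermitian, and it commutes with the $U_g$ and with $\cM$.
Suppose that $us=\lambda s$ with $0\neq s\in V_k$. Applying $u$ to
$\log|s|^2-k\phi_0$ at a maximum point on $X$ gives $\lambda=k\,u\phi_0$ at
that point. This proves (1).

Since $A$ commutes with $U_g$ and $R_u$, we have $g^*z_A=U_gz_A$ and
$uz_A=R_uz_A$. The second identity gives (2). The first shows that $|z_A|^2$ is
$K$-invariant and, by a change of variables, that
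$U_g\mu(z_A)U_g^*=\mu(z_A)$. This is (3). If $\mu(z_A)=e^{-R_u}$, then
$e^{R_u/2}z_A=\exp(u)^*z_A$ is orthonormal for $\Hilb_k(\phi_{z_A})$, and (4)
follows from the definition of $\cT_k$.
\end{proof}

\subsection{Variation of the center of mass}
Since $L^{\otimes k}$ is very ample, $z:Y\to\C^N$ is an immersion. Its tangent
space at each point is spanned by $\del_0z=kz,\del_1z,\dots,\del_nz$. For a
Hermitian matrix $A$, we split $Az$ into tangential and normal parts:
\begin{equation}\label{eq:split}
 Az=\xi z+\nu,\qquad \xi\in C^\infty(X,E),\qquad
 \langle\nu,\del_\beta z\rangle=0\quad(0\le\beta\le n).
\end{equation}
The splitting is unique. By homogeneity, $\xi$ is indeed $\C^*$-invariant and
$|\nu|/|z|$ is a function on $X$. Put
\[
 Q_z(A)=\int_X\frac{|\nu|^2}{|z|^2}\,dV_{\phi_z}.
\]

\begin{lemma}\label{lem:variation}
Let $z$ be any basis, let $A$ be Hermitian, and set $m(t)=\tr(A\mu(z_{tA}))$.
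Then
\begin{equation}\label{eq:first}
 m'(0)=Q_z(A).
\end{equation}
If $\|A\|_{\op}\le1$ and $0\le t\le1$, then $|m''(t)|\le Ck^n\|A\|_{\op}^3$,
where $C$ depends only on $(X,L)$.
\end{lemma}

\begin{proof}
Let $\Omega_t=i\del\delb\log|z_{tA}|^2$, let $dV_t=(\Omega_t/2\pi)^n/n!$, and
let
\[
 H_t=\frac{d}{dt}\log|z_{tA}|^2=\frac{\langle Az_{tA},z_{tA}\rangle}{|z_{tA}|^2}.
\]
Then $m(t)=\int_XH_t\,dV_t$. Near a given point of $X$, choose a holomorphic
section of $Y$ and coordinates on $X$ such that, for the restriction of $z$ to
this section, the vectors $e_0=z$ and $e_j=\del_jz$ $(1\le j\le n)$ are
orthonormal at the point. This is achieved by adjusting the $1$-jet of the
section and changing coordinates linearly. At that point, $\Omega_0$ is the
standard form, $H_0=\langle Ae_0,e_0\rangle$ and
$\del_jH_0=\langle e_j,Ae_0\rangle$. Hence
\[
 H_0^2+|\del H_0|^2_{\Omega_0}=\sum_{\alpha=0}^n|\langle Ae_0,e_\alpha\rangle|^2
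 =\frac{|Az|^2-|\nu|^2}{|z|^2}.
\]
At $t=0$, the derivative of $H_t$ is $|Az|^2/|z|^2-H_0^2$, and the derivative
of $dV_t$ is $(\Delta H_0)\,dV_0$, where $\Delta=\tr_{\Omega_0}i\del\delb$.
Integration by parts gives
\[
 m'(0)=\int_X\Big(\frac{|Az|^2}{|z|^2}-H_0^2-|\del H_0|^2_{\Omega_0}\Big)dV_0
 =Q_z(A).
\]

For the second claim, let
$\Gamma_{\alpha\beta}(t)=\langle e^{tA}e_\alpha,e_\beta\rangle$ for
$0\le\alpha,\beta\le n$. At the chosen point, $\Omega_t$ has coefficients
$(\Gamma_{jl}-\Gamma_{j0}\Gamma_{0l}/\Gamma_{00})/\Gamma_{00}$, so
\[
 H_t\,dV_t=\frac{\Gamma_{00}'\,\det\Gamma}{\Gamma_{00}^{\,n+2}}\;dV_0 .
\]
We have $\Gamma_{00}\ge e^{-1}$, and the $p$-th derivative of each entry of
$\Gamma$ is bounded by $e\|A\|^p_{\op}$ for $p\geq0$. So the second derivative
of this density is at most $C_n\|A\|^3_{\op}$ in absolute value. It remains to
note that $\int_XdV_0=k^nc_1(L)^n/n!$.
\end{proof}

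\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

We will solve the equation of Lemma \ref{lem:matrix}(4) with the following
standard form of Brouwer's theorem.

\begin{lemma}\label{lem:brouwer}
Let $F$ be a continuous map from a finite dimensional Euclidean space to
itself, and let $r>0$. If $(F(A),A)\ge0$ whenever $\|A\|=r$, then $F$ has a
zero with $\|A\|\le r$.
\end{lemma}

\begin{proof}
Otherwise $A\mapsto-rF(A)/\|F(A)\|$ has a fixed point in the closed ball. At
that point, $\|A\|=r$ and $(F(A),A)=-r\|F(A)\|<0$.
\end{proof}

To apply it, we need a lower bound for $Q_z$ and an approximate solution. These
are given in Sections \ref{sec:control} and \ref{sec:approx}.

\subsection{Control of the derivative of $\mu$}\label{sec:control}
Suppose that for each large $k$ we have an admissible basis $z$ of $V_k$, and
that $\phi_z-\phi_0\to0$ in $C^\infty(X)$. Fix a finite cover of $X$ by charts
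as in Section \ref{sec:setup}, each relatively compact in a larger one. In
these charts, the derivatives of $\phi_z$ of any given positive order are
bounded uniformly in $k$. Since $z$ is holomorphic and $|z|^2=e^{k\phi_z}$, we
have for every multi-index $\gamma$
\begin{equation}\label{eq:jets}
 |\del^\gamma z|^2=\del^\gamma\delb^\gamma e^{k\phi_z}
 \le C_\gamma\,k^{2|\gamma|}\,|z|^2 .
\end{equation}
In the same way, $|wz|^2=(k^2|w\phi_z|^2+k|w|^2_{\om_{\phi_z}})|z|^2$ for
$w\in E$. For large $k$, this gives
\begin{equation}\label{eq:compare}
 \frac k2\,|w|^2\le\frac{|wz|^2}{|z|^2}\le2k^2|w|^2 .
\end{equation}

\begin{proposition}\label{prop:key}
For such a sequence of bases, there is a constant $C$ with the following
property. For all large $k$ and all $A\in\cM$, there is $a\in\fa$ with
\[
 \tr\big((A-R_a)^2\mu(z)\big)\le Ck^4\,Q_z(A).
\]
\end{proposition}

\begin{proof}
Write $Az=\xi z+\nu$ as in \eqref{eq:split}. The matrices $U_g$ are unitary and
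commute with $A$, so $\xi$ is $K$-invariant by uniqueness of the splitting.

In a chart, fix $j$ and let $w=\sum_\beta(\del_{\bar j}\xi^\beta)\del_\beta$ be
the $j$-th component of $\delb\xi$. Applying $\del_{\bar j}$ to the two
equations in \eqref{eq:split}, we find
\[
 wz=-\del_{\bar j}\nu,\qquad
 \langle\del_{\bar j}\nu,\del_\beta z\rangle
 =-\langle\nu,\del_j\del_\beta z\rangle .
\]
Together with \eqref{eq:compare} and \eqref{eq:jets}, this yields
\[
 \frac k2|w|^2|z|^2\le|wz|^2
 =\sum_\beta\overline{w^\beta}\,\langle\nu,\del_j\del_\beta z\rangle
 \le Ck^2\,|w|\,|\nu|\,|z| .
\]
Therefore $|\delb\xi|\le Ck|\nu|/|z|$ on $X$, with norms taken in the fixed
metrics on $X$ and $E$.

Let $\xi_0$ be the $L^2$ projection of $\xi$ to $H^0(X,E)$ for these metrics.
It is $K$-invariant. By Hodge theory on $E$, we have
$\|\xi-\xi_0\|_{L^2}\le C\|\delb\xi\|_{L^2}$. The measure $dV_{\phi_z}$ is
uniformly comparable to $k^n\om_{ex}^n$, so
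\[
 \int_X|\xi-\xi_0|^2\,dV_{\phi_z}\le Ck^2Q_z(A).
\]
Now $Az-\xi_0z=(\xi-\xi_0)z+\nu$, and \eqref{eq:compare} gives
\begin{equation}\label{eq:close}
 \int_X\frac{|Az-\xi_0z|^2}{|z|^2}\,dV_{\phi_z}\le Ck^4Q_z(A).
\end{equation}
By Lemma \ref{lem:linear}(2), $\xi_0=a+ib$ with $a,b\in\fa$. The Hermitian
matrices $A-R_a$ and $R_b$ commute, by Lemma \ref{lem:matrix}(1). Hence
\[
 |Az-\xi_0z|^2=|(A-R_a)z|^2+|R_bz|^2 ,
\]
and the left side of \eqref{eq:close} is at least $\tr((A-R_a)^2\mu(z))$.
\end{proof}

\subsection{Construction of almost $\sigma$-balanced metrics}\label{sec:approx}

\begin{proposition}\label{prop:approx}
There are smooth families $\phi(\ep)\in\cH^K$ and $v(\ep)\in\fa$, defined for
$\ep$ near $0$, with $\phi(0)=\phi_0$ and $v(0)=\frac12u_{ex}$, such that
$\tilde\phi_k=\phi(1/k)$ and $\tilde u_k=k^{-2}v(1/k)$ satisfy
\[
 \cT_k\tilde\phi_k=\exp(\tilde u_k)^*\tilde\phi_k+\cO(k^{-\infty}).
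\]
\end{proposition}

\begin{proof}
Let $\phi\in\cH^K$, $v\in\fa$ and $\ep=1/k$. Then
\[
 k^2\big(\cT_k\phi-\exp(\ep^2v)^*\phi\big)
 =\ep^{-1}\log\rho_k(\phi)-\int_0^1\exp(t\ep^2v)^*(v\phi)\,dt .
\]
By Theorem \ref{thm:bergman} and Taylor's formula, the right side has an
asymptotic expansion in $C^\infty(X)$,
\begin{equation}\label{eq:series}
 \sum_{j\ge0}\ep^j\,\Phi_j(\phi,v),\qquad
 \Phi_0(\phi,v)=\tfrac12S(\phi)-v\phi .
\end{equation}
It is uniform for bounded $v$ and for $\phi$ as in that theorem. Each
$\Phi_j(\phi,v)$ is a real $K$-invariant function, depending smoothly on $v$
and on a finite jet of $\phi$.

Put $v_0=\frac12u_{ex}$. By Lemma \ref{lem:linear}(1), $\Phi_0(\phi_0,v_0)=0$,
and the derivative of $\Phi_0$ at $(\phi_0,v_0)$ is
\[
 (f,w)\longmapsto\tfrac12(-\LL f+u_{ex}f)-v_0f-w\phi_0=-\tfrac12\LL f-w\phi_0 .
\]
Substitute formal series $\phi=\phi_0+\sum_{j\ge1}\ep^jf_j$ and
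$v=\sum_{j\ge0}\ep^jv_j$ into \eqref{eq:series}, with
$f_j\in C^\infty(X,\R)^K$ and $v_j\in\fa$. For $j\ge1$, the coefficient of
$\ep^j$ is
\[
 -\tfrac12\LL f_j-v_j\phi_0+r_j,
\]
where $r_j\in C^\infty(X,\R)^K$ depends only on the terms of index less than
$j$. By Lemma \ref{lem:linear}(3), we can choose the pairs $(f_j,v_j)$ one after
another so that all these coefficients vanish.

Borel's lemma gives smooth families $\phi(\ep)$ and $v(\ep)$ with these Taylor
series. They are obtained by multiplying each term by a cutoff function of
$\ep$, so they are $K$-invariant. For every $q$, the sum
$\sum_{j\le q}\ep^j\Phi_j(\phi(\ep),v(\ep))$ is $\cO(\ep^{q+1})$ in
$C^\infty(X)$. The uniformity of \eqref{eq:series} finishes the proof.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:A}}
Take $\tilde\phi_k$ and $\tilde u_k$ from Proposition \ref{prop:approx}, and
put $\psi_k=\exp(\tilde u_k)^*\tilde\phi_k$. This is the value at $\ep=1/k$ of
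a smooth family of potentials that equals $\phi_0$ at $\ep=0$. Let $z$ be an
orthonormal basis for $\Hilb_k(\tilde\phi_k)$. It is admissible, and
\begin{equation}\label{eq:phiz}
 \phi_z=\cT_k\tilde\phi_k=\psi_k+\cO(k^{-\infty}).
\end{equation}
In particular, Section \ref{sec:control} applies to these bases.

\smallskip\noindent\emph{Step 1: the equation.}
Let $W=e^{-R_{\tilde u_k}}$. By Lemma \ref{lem:matrix}(1), $W$ commutes with
$\cM$ and $\|W-I\|_{\op}=\cO(k^{-1})$. We give $\cM$ the inner product
\[
 (A,B)=\tr(WAB).
\]
For large $k$, its norm $\|\cdot\|$ is within a factor $2$ of the
Hilbert--Schmidt norm. Let $\Pi$ be the orthogonal projection of $\cM$ onto
$\{R_a:a\in\fa\}$, and define
\[
 F:\cM\to\cM,\qquad F(A)=W^{-1}\mu(z_A)-e^{-\Pi A}.
\]
If $F(A)=0$ and $\Pi A=R_a$, then $\mu(z_A)=e^{-R_{\tilde u_k+a}}$. By Lemma
\ref{lem:matrix}(4), $\phi_{z_A}$ then solves \eqref{eq:T} with
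$u=\tilde u_k+a$.

\smallskip\noindent\emph{Step 2: the value at the origin.}
By a change of variables, the basis $\exp(\tilde u_k)^*z=W^{-1/2}z$ is
orthonormal for $\Hilb_k(\psi_k)$. By \eqref{eq:phiz}, the ratio of
$e^{-k\phi_z}dV_{\phi_z}$ to $e^{-k\psi_k}dV_{\psi_k}$ is
$1+\cO(k^{-\infty})$. Comparing the two Gram matrices of this basis, we get
\[
 \|W^{-1/2}\mu(z)W^{-1/2}-I\|_{\op}=\cO(k^{-\infty}).
\]
So $\mu(z)\ge\frac12W$ for large $k$. Since $N=\cO(k^n)$, we can also choose
$\delta_k>0$ with
\[
 \|F(0)\|\le\delta_k=\cO(k^{-\infty}).
\]

\smallskip\noindent\emph{Step 3: existence of a zero.}
Let $A\in\cM$ with $\|A\|\le\frac12$, and consider
\[
 f(t)=(F(tA),A)=\tr(A\mu(z_{tA}))-(e^{-t\Pi A},A).
\]
We have $f(0)\ge-\delta_k\|A\|$. Lemma \ref{lem:variation} gives
\[
 f'(0)=Q_z(A)+\|\Pi A\|^2,\qquad
 |f''(t)|\le Ck^n\|A\|^3\quad(0\le t\le1).
\]
With $a$ as in Proposition \ref{prop:key},
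\[
 \|A-\Pi A\|^2\le\|A-R_a\|^2\le2\,\tr\big((A-R_a)^2\mu(z)\big)\le Ck^4Q_z(A).
\]
Thus $f'(0)\ge ck^{-4}\|A\|^2$, and Taylor's formula yields
\[
 (F(A),A)\ge\|A\|\big(-\delta_k+ck^{-4}\|A\|-Ck^n\|A\|^2\big).
\]
Take $r_k=2k^4\delta_k/c=\cO(k^{-\infty})$. On the sphere $\|A\|=r_k$, the
bracket equals $\delta_k(1-4Cc^{-2}k^{n+8}\delta_k)$, which is positive for
large $k$. By Lemma \ref{lem:brouwer}, $F$ has a zero $A_k$ with
$\|A_k\|\le r_k$.

Write $\Pi A_k=R_{a_k}$, and set $u_k=\tilde u_k+a_k$ and
$\phi_k=\phi_{z_{A_k}}$. By Step 1, the $G$-invariant metric
$\om(k)=\om_{\phi_k}$ is $k^{th}$ $\sigma_k$-balanced, where $\sigma_k\in Z^c$
is induced by $\exp(u_k)$.

\smallskip\noindent\emph{Step 4: convergence.}
We have
\[
 \phi_k-\phi_z=\frac1k\log(1+\eta_k),\qquad
 \eta_k=\langle(e^{A_k}-I)z,z\rangle\,e^{-k\phi_z}.
\]
By \eqref{eq:jets} and the Leibniz rule,
$\|\eta_k\|_{C^r}\le C_rk^r\|A_k\|$ for every $r$. Hence
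$\eta_k=\cO(k^{-\infty})$, and \eqref{eq:phiz} gives
$\phi_k=\psi_k+\cO(k^{-\infty})$. The potentials $\psi_k$ have a complete
expansion in powers of $k^{-1}$, with leading term $\phi_0$. So $\om(k)$ has a
complete expansion with leading term $\om_{ex}$. This proves Theorem
\ref{thm:A}. \qed

\begin{remark}
The weights quantize the extremal vector field, as in \cite[Section 4]{ST}, and
here this is a by-product. Indeed,
$k\,a_k\phi_z=\langle R_{a_k}z,z\rangle/|z|^2=\cO(k^{-\infty})$. The norms
$a\mapsto\sup_X|a\phi_z|$ on the finite dimensional space $\fa$ converge to the
norm $a\mapsto\sup_X|a\phi_0|$. So $a_k=\cO(k^{-\infty})$, and
$k^2u_k\to\frac12u_{ex}$ in our normalization.
\end{remark}

\end{document}
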